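\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmIntro}{Theorem}
\newtheorem{corIntro}[thmIntro]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ht}{\mathcal{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Db}{\mathcal{D}^b}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\mods}{\mathsf{mod}}
\DeclareMathOperator{\simp}{\mathsf{sim}}
\newcommand{\uni}[1]{\begin{smallmatrix}#1\end{smallmatrix}}

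\title[Pairwise completability via composition length]{Pairwise Completability via Composition Length: Algebras of Rank 3 and Preprojective Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Lambda$ be a $\tau$-tilting finite algebra over a field. Barnard and Hanson proved that the completability of a semibrick pair can be tested on pairs of bricks when $\Lambda$ has at most three simple modules, and that this fails for every Dynkin preprojective algebra of larger rank. They also described the semibrick pairs in type $A$ by arc diagrams. We give short proofs of these theorems by placing the semibrick pair in a tilted heart and looking at its composition series there. We also exhibit an algebra of rank four with a semibrick pair of full rank which is not completable.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

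\section{Introduction}

Fix a field $K$ and a finite-dimensional $K$-algebra $\Lambda$ of \emph{rank} $n$, that is, with $n$ simple modules. Modules are finite-dimensional and are identified when isomorphic. A \emph{brick} is a module whose endomorphisms form a division ring. A \emph{semibrick} is a set of bricks with no nonzero maps between distinct members. A \emph{semibrick pair} is a set $\X=\D\sqcup\U[1]$ of objects of $\Db(\mods\Lambda)$, where $\D$ and $\U$ are semibricks and
\[\Hom(S,T)=0=\Ext^1(S,T)\qquad\text{for all }S\in\D,\ T\in\U.\]
It is a \emph{2-term simple minded collection} if it generates $\Db(\mods\Lambda)$ as a thick subcategory.

\begin{define}[\cite{HI2,BH}]
A semibrick pair $\D\sqcup\U[1]$ is \emph{completable} if some 2-term simple minded collection contains it. It is \emph{pairwise completable} if $S\sqcup T[1]$ is completable whenever $S\in\D$ and $T\in\U$. If the second condition always implies the first, then $\Lambda$ has the \emph{pairwise 2-simple minded completability property}, or the \emph{pairwise property} for short.
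\end{define}

Barnard and Hanson \cite{BH} studied these notions for algebras of small rank and for the preprojective algebra $\Pi_\Delta$ of a Dynkin diagram $\Delta$ of type $A$, $D$ or $E$. Our aim is to give simpler proofs of all four of their main results, in the same generality.

\subsection{Organization and Main Results}

Section~\ref{sec:motivation} compares our approach with earlier work, and Section~\ref{sec:background} collects the background on hearts and preprojective algebras. The four statements below are numbered as in \cite{BH}. The first is proved in Section~\ref{sec:rank3}.

\begin{thmIntro}\label{A}
Every $\tau$-tilting finite algebra of rank at most $3$ has the pairwise property.
\end{thmIntro}

Section~\ref{sec:weights} gives a numerical test for completability. In Section~\ref{sec:typeA} we apply it in type $A$. Here $RA_n$ is the quotient of $\Pi_{A_n}$ by all 2-cycles, and $\sigma$ is the usual map from arcs to modules. The definitions are recalled in that section.

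\begin{thmIntro}\label{B}
Let $\Lambda$ be $\Pi_{A_n}$ or $RA_n$.
\begin{enumerate}
\item The map $(\mathcal G,\mathcal R)\mapsto\sigma(\mathcal G)\sqcup\sigma(\mathcal R)[1]$ is a bijection from the 2-colored noncrossing arc diagrams on $n+1$ nodes to the semibrick pairs of $\Lambda$.
\item The 2-term simple minded collections correspond to the diagrams of permutations. Hence the completable semibrick pairs correspond to the subdiagrams of these.
\end{enumerate}
\end{thmIntro}

As in \cite{BH}, a \emph{$c$-matrix} is the set of signed dimension vectors of a 2-term simple minded collection, the sign being negative on the shifted modules.

\begin{corIntro}\label{C}
Let $\X$ be a semibrick pair for $\Pi_{A_n}$.
\begin{enumerate}
\item $\X$ is a 2-term simple minded collection exactly when $|\X|=n$.
\item The signed dimension vectors of $\X$ lie in a common $c$-matrix.
\end{enumerate}
\end{corIntro}

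The same test gives the last result in Section~\ref{sec:preproj}, which does not depend on Section~\ref{sec:typeA}.

\begin{thmIntro}\label{D}
The algebra $\Pi_\Delta$ has the pairwise property exactly when $\Delta$ is $A_1$, $A_2$ or $A_3$.
\end{thmIntro}

In Section~\ref{sec:discussion} we give a counterexample to the conjecture which closes \cite{BH}.

\section{Motivation}\label{sec:motivation}

\subsection{Pairwise conditions}
Hanson and Igusa used the pairwise property to compare picture spaces with picture groups. They established it for Nakayama algebras \cite{HI1}, and later found gentle algebras for which it fails \cite{HI2}. Theorems~\ref{A} and~\ref{D} locate the first failure in rank four.

The proofs in \cite{BH} take place mostly in $\mods\Lambda$ and use different tools for each theorem. Theorem~\ref{A} rests on minimal extending modules, filtrations by their factors, and several long exact sequences. Corollary~\ref{C} rests on a planar analysis of the relation ``left of'' among arcs. Theorem~\ref{D} uses the arc model in type $A$. In types $D$ and $E$ it uses mutation of semibrick pairs, a theorem on $K$-stone algebras, direct computations of extensions, and reduction to wide subcategories.

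\subsection{Hearts and lengths}
Every semibrick pair lies in the heart obtained by tilting at a suitable torsion class, and it is completable when that class can be chosen so that all of its members have length one. Theorem~\ref{A} then comes from the fact that a brick is simple if some simple object is both a subobject and a quotient of it. The other results use the additivity of length. In particular, once the examples are written down, Theorem~\ref{D} reduces to evaluating three integer vectors and checking one inequality.

Several ingredients have earlier sources. Hara and Wemyss \cite{HW} also place a semibrick pair in a heart. They show that over a silting-discrete algebra it extends to a simple minded collection, which need not be 2-term. The simple objects of tilted hearts are described module-theoretically in \cite{AHL}. The torsion classes attached to weights come from \cite{BKT}, and our test is an integral form of the relation between chambers and bricks in \cite{BST,Asai2}. In type $A$, morphisms between bricks are read from arcs in \cite{BCZ,Miz2}, and Hanson and You \cite{HY} obtain extensions from Crawley-Boevey's formula, as we do. Mizuno \cite{Miz2} described the 2-term simple minded collections by permutations independently of \cite{BH}. The two examples in Section~\ref{sec:preproj} are those of \cite{BH}, the second up to duality, and only their verification is new.

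\section{Background}\label{sec:background}

\subsection{Torsion classes and hearts}
A \emph{torsion class} is a subcategory $\T\subseteq\mods\Lambda$ closed under quotients and extensions. For a class $\mathcal C$ of modules, put
\[{}^\perp\mathcal C=\{M:\Hom(M,\mathcal C)=0\},\qquad \mathcal C^\perp=\{M:\Hom(\mathcal C,M)=0\}.\]
The first of these is always a torsion class. The \emph{heart} of a torsion class $\T$ is
\[\Ht_\T=\{X\in\Db(\mods\Lambda): H^0X\in\T,\ H^{-1}X\in\T^\perp,\ H^iX=0\text{ for }i\ne-1,0\}.\]
It is an abelian category, and its short exact sequences are the triangles whose three terms lie in it \cite{HRS}. Thus the cokernel of a monomorphism in $\Ht_\T$ is its cone, and the kernel of an epimorphism is its cocone. We write $\simp\Ht_\T$ for the set of simple objects.

The algebra $\Lambda$ is \emph{$\tau$-tilting finite} if it has finitely many bricks. Equivalently, all of its torsion classes are functorially finite \cite{DIJ}. For such algebras the bijections of Koenig--Yang and Br\"ustle--Yang \cite{KY,BY} take the following form; see \cite[Theorem~3.3]{Asai} and \cite[Corollary~5.5]{KY}. These results are also part of the background of \cite{BH}.

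\begin{thm}\label{thm:heart}
Let $\Lambda$ be $\tau$-tilting finite of rank $n$. For every torsion class $\T$, the objects of $\Ht_\T$ have finite length, and $\Ht_\T$ has $n$ simple objects, whose classes form a basis of $K_0(\Db(\mods\Lambda))$. The map $\T\mapsto\simp\Ht_\T$ is a bijection from torsion classes to 2-term simple minded collections.
\end{thm}

The functor $X\mapsto\Hom_K(X,K)[1]$ matches the semibrick pairs of $\Lambda$ with those of $\Lambda^{\mathrm{op}}$. It preserves completability and exchanges the roles of $\D$ and $\U$. We refer to this as \emph{duality}.

\subsection{Preprojective algebras}
Replace each edge of $\Delta$ by two opposite arrows. The algebra $\Pi_\Delta$ is the path algebra of this quiver, subject to the relation that the 2-cycles at each vertex sum to zero. Dimension vectors lie in the root lattice of $\Delta$. Its Cartan form $(-,-)$ is even and positive definite, and the roots are the vectors $v$ with $(v,v)=2$. Crawley-Boevey's formula \cite[Lemma~1]{CB} states that
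\begin{equation}\label{eq:CB}
\dim\Ext^1(M,N)=\dim\Hom(M,N)+\dim\Hom(N,M)-(\underline{\dim}\,M,\underline{\dim}\,N)
\end{equation}
for all $\Pi_\Delta$-modules $M$ and $N$. It holds over any field, since extending scalars changes none of its terms. The next lemma is known \cite{Miz1,IRRT}; we include an argument valid for arbitrary $K$.

\begin{lem}\label{lem:roots}
The dimension vector of a brick over $\Pi_\Delta$ is a positive root, and $\Pi_\Delta$ is $\tau$-tilting finite.
\end{lem}

\begin{proof}
Let $B$ be a brick and $d=\dim\End(B)$. The space of $B$ at each vertex is a vector space over $\End(B)$, so $\underline{\dim}\,B=dv$ with $v$ integral. By \eqref{eq:CB}, $2d^2\le d^2(v,v)\le 2d$. Hence $d=1$ and $v$ is a root. Over an algebraically closed field, $\tau$-tilting finiteness is due to Mizuno \cite{Miz1}. In general, $B\mapsto B\otimes_K\overline K$ sends bricks to bricks because $d=1$, and it is injective by the Noether--Deuring theorem.
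\end{proof}

\section{Semibrick pairs in rank at most 3}\label{sec:rank3}

In this section and the next, $\Lambda$ is $\tau$-tilting finite of rank $n$. We start by choosing a heart which contains a given semibrick pair. The statement also follows from \cite{Asai}.

\begin{lem}\label{lem:heart}
Let $\X=\D\sqcup\U[1]$ be a semibrick pair and $\T={}^\perp\U$. Then $\X\subseteq\Ht_\T$, and $\simp\Ht_\T=\D'\sqcup\U[1]$ for some semibrick $\D'$.
\end{lem}

\begin{proof}
We have $\D\subseteq\T$ and $\U\subseteq\T^\perp$, so $\X\subseteq\Ht_\T$. Write $\simp\Ht_\T=\D'\sqcup\U'[1]$. A module $T'\in\U'$ is nonzero and lies in $\T^\perp$, so it is not in ${}^\perp\U$. Hence the simple object $T'[1]$ embeds in a member of $\U[1]$.

Now let $T\in\U$. There are no nonzero maps from $T[1]$ to a module, so $T[1]$ has a simple quotient $T'[1]$ with $T'\in\U'$. We obtain a nonzero composite
\[T[1]\twoheadrightarrow T'[1]\hookrightarrow T''[1]\qquad\text{with }T''\in\U.\]
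It is invertible since $\U$ is a semibrick, and so $T=T'$. Thus every member of $\U[1]$ is simple. The embeddings of the first paragraph are then isomorphisms, and $\U'=\U$.
\end{proof}

\begin{prop}\label{prop:large}
A semibrick pair $\D\sqcup\U[1]$ with $|\U|\ge n-1$ or $|\D|\ge n-1$ is completable.
\end{prop}

\begin{proof}
By duality, assume $|\U|\ge n-1$. Then $|\D'|\le1$ in Lemma~\ref{lem:heart}. Let $S\in\D$. For all $T\in\U$ we have $\Hom(T[1],S)=0$ and $\Hom(S,T[1])=\Ext^1(S,T)=0$. So a simple quotient and a simple subobject of $S$ in $\Ht_\T$ both belong to $\D'$, and are therefore the same object $R$. The composite $S\twoheadrightarrow R\hookrightarrow S$ is a nonzero endomorphism of a brick, so $S=R$. Hence $\D\subseteq\D'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $n\le3$ and let $\D\sqcup\U[1]$ be pairwise completable. If $\D$ or $\U$ has at least two members, Proposition~\ref{prop:large} applies. If one of them is empty, Lemma~\ref{lem:heart} or its dual applies. Otherwise the pair has the form $S\sqcup T[1]$, and is completable by hypothesis.
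\end{proof}

\section{Completability and weights}\label{sec:weights}

A \emph{weight} is a homomorphism $\theta:K_0(\Db(\mods\Lambda))\to\Z$. It is given by its values on the simple modules. Put
\[\T_\theta=\{M\in\mods\Lambda:\theta(Q)>0\text{ for every nonzero quotient }Q\text{ of }M\}.\]
This is a torsion class, because a quotient of an extension is an extension of quotients. Moreover,
\begin{equation}\label{eq:perp}
\T_\theta^\perp=\{M\in\mods\Lambda:\theta(N)\le0\text{ for every submodule }N\text{ of }M\}.
\end{equation}
Indeed, the image of a nonzero map from $\T_\theta$ to $M$ has positive weight. Conversely, a submodule which is minimal among those of positive weight lies in $\T_\theta$.

For a torsion class $\T$, let $\ell_\T$ be the weight equal to $1$ on $\simp\Ht_\T$. Its value on an object of $\Ht_\T$ is the length of that object. It is therefore positive on the nonzero modules in $\T$ and negative on those in $\T^\perp$. Every module outside $\T$ has a nonzero quotient in $\T^\perp$, so
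\begin{equation}\label{eq:recover}
\T=\T_{\ell_\T}.
\end{equation}

\begin{define}
Let $\D$ and $\U$ be any sets of modules. A weight $\theta$ is \emph{adapted} to $\D\sqcup\U[1]$ if:
\begin{enumerate}
\item each $S\in\D$ has weight $1$, and its proper nonzero submodules have negative weight;
\item each $T\in\U$ has weight $-1$, and its proper nonzero quotients have positive weight.
\end{enumerate}
\end{define}

The following test does not assume that $\D\sqcup\U[1]$ is a semibrick pair. In part (2), the vanishing of $\Hom$ and $\Ext^1$ is part of the conclusion.

\begin{prop}\label{prop:test}
Let $\D$ and $\U$ be sets of modules and $\X=\D\sqcup\U[1]$.
\begin{enumerate}
\item If $\X$ lies in a 2-term simple minded collection, then some weight is adapted to $\X$.
\item If a weight $\theta$ is adapted to $\X$ and vanishes on no brick, then $\X$ lies in a 2-term simple minded collection.
\end{enumerate}
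\end{prop}

\begin{proof}
(1) Suppose $\X\subseteq\simp\Ht_\T$. Then $\ell_\T=1$ on $\X$. Let $0\ne N\subsetneq S$ with $S\in\D$. As $S/N\in\T$, the projection $S\to S/N$ is a nonzero map in $\Ht_\T$ with simple source. So it is a monomorphism there, and its cone $N[1]$ lies in $\Ht_\T$. Hence $\ell_\T(N)<0$. Similarly, if $0\ne N\subsetneq T$ with $T\in\U$, then $N[1]\to T[1]$ is an epimorphism in $\Ht_\T$ with kernel $T/N$. Hence $\ell_\T(T/N)>0$, and $\ell_\T$ is adapted.

(2) The nonzero quotients of each $S\in\D$ have positive weight, and the nonzero submodules of each $T\in\U$ have negative weight. By \eqref{eq:perp}, $\X$ lies in the heart of $\T_\theta$. A simple object of this heart is a brick in $\T_\theta$ or the shift of a brick in $\T_\theta^\perp$. Its weight is nonnegative and nonzero, so it is at least $1$. The members of $\X$ have weight $1$, so they are simple.
\end{proof}

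\section{Semibrick pairs and arc diagrams in type $A$}\label{sec:typeA}

\subsection{2-colored noncrossing arc diagrams}
We recall the definitions from \cite{Rea,BH}. Place nodes $1,\dots,n+1$ upward along a vertical line. An \emph{arc} is a vertically monotone curve which joins two nodes $p<q$ and avoids the others. Only the side on which it passes each node matters. We record it as a function $\alpha$ on its \emph{support} $[p,q]$: we set $\alpha(p)=\alpha(q)=0$, and $\alpha(k)=1$ or $-1$ according as the arc passes to the right or to the left of $k$. An arc is \emph{green} if directed downward and \emph{red} if directed upward.

Two arcs of the same color are \emph{compatible} if they can be drawn without crossing and share neither their source nor their target. For arcs of different colors we require two more things: their supports differ, and if the target of one is the source of the other, then the former runs to the left of the latter. A \emph{2-colored noncrossing arc diagram} $(\mathcal G,\mathcal R)$ consists of a set of green arcs and a set of red arcs, all pairwise compatible. (Pairwise compatible arcs of one color can be drawn simultaneously without crossings \cite[Section~3]{Rea}.)

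The \emph{diagram of a permutation} $w=w_1\cdots w_{n+1}$ has an arc from $w_i$ to $w_{i+1}$ for each $i\le n$. This arc passes to the right of an intermediate node $k$ exactly when $k$ precedes $w_i$ in $w$.

Say that $\alpha$ and $\beta$ \emph{overlap} if their supports share at least two nodes. In that case, run upward through the common nodes, skip those with $\alpha(k)=\beta(k)\ne0$, and record the sign of $\alpha(k)-\beta(k)$ at the others. We call the result the \emph{word} of $(\alpha,\beta)$. The lowest and highest common nodes are never skipped, so the word has at least two letters. A letter $0$ marks a shared endpoint, and can only come first or last.

\begin{lem}\label{lem:words}
Let $\alpha$ and $\beta$ overlap. If they have the same color, they are compatible exactly when their word is ${+}\cdots{+}$ or ${-}\cdots{-}$. If $\alpha$ is green and $\beta$ is red, they are compatible exactly when their word is one of
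\begin{equation}\label{eq:words}
{+}\cdots{+},\qquad {-}\cdots{-},\qquad 0\,{-}\cdots{-},\qquad {+}\cdots{+}\,0.
\end{equation}
\end{lem}

\begin{proof}
At a letter $+$, the arc $\alpha$ is to the right of $\beta$ in every drawing, and at a letter $-$ it is to the left. So the arcs must cross if both signs occur. Otherwise the polygonal curves through the points $(\alpha(k),k)$ and $(\beta(k),k)$ never exchange sides, and can be pushed apart except at shared endpoints. For equal colors, the endpoint conditions forbid the letter $0$. For $\alpha$ green and $\beta$ red, they say that an initial $0$ forces $\alpha$ to be on the left, that a final $0$ forces $\beta$ to be on the left, and that these do not both occur.
\end{proof}

\subsection{From arcs to semibrick pairs}
Let $a_k:k\to k+1$ and $a_k^*:k+1\to k$ be the arrows of $\Pi_{A_n}$, composed from left to right. For an arc $\alpha$ with support $[p,q]$, the module $\sigma(\alpha)$ has a copy of $K$ at the vertices $p,\dots,q-1$. For $p<k<q$, the arrow $a_{k-1}$ acts as the identity if $\alpha(k)=1$, and $a_{k-1}^*$ does so if $\alpha(k)=-1$. All other arrows act as zero. We write the class of the $k$-th simple module as $\eps_k-\eps_{k+1}$, with $\eps_1,\dots,\eps_{n+1}$ orthonormal. Then $\sigma(\alpha)$ has class $\eps_p-\eps_q$.

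To pass between the two algebras we use a central element, in the manner of \cite{EJR}.

\begin{lem}\label{lem:bricks}
For both $\Pi_{A_n}$ and $RA_n$, the map $\sigma$ is a bijection from undirected arcs to bricks. The two algebras have the same semibrick pairs.
\end{lem}

\begin{proof}
By the relations, $z=\sum_k(-1)^ka_ka_k^*$ also equals $\sum_k(-1)^ka_k^*a_k$. Comparing the two expressions shows that $z$ commutes with every arrow. So $z$ is central and nilpotent, and $RA_n=\Pi_{A_n}/(z)$. In particular $z$ annihilates every brick. By Lemma~\ref{lem:roots}, a brick is one-dimensional on an interval of vertices and zero elsewhere. Of two opposite arrows in this interval, at most one acts nontrivially because $z$ acts as zero, and at least one does by indecomposability. After rescaling, the brick is $\sigma(\alpha)$ for a unique $\alpha$. Conversely, $\End\sigma(\alpha)=K$ for every $\alpha$.

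Let $0\to T\to E\to S\to0$ be exact over $\Pi_{A_n}$, where $S$ and $T$ are bricks with $\Hom(S,T)=0$. Multiplication by $z$ on $E$ factors through a homomorphism $S\to T$, so it vanishes. Hence $\Ext^1(S,T)$ is the same over both algebras.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(1)]
By Lemma~\ref{lem:bricks} we may work over $\Pi_{A_n}$. Both sides are defined by conditions on pairs, so consider $S=\sigma(\alpha)$ and $T=\sigma(\beta)$.

Suppose the arcs do not overlap. Then $\Hom(S,T)=0=\Hom(T,S)$, and by \eqref{eq:CB}, $\Ext^1(S,T)\ne0$ exactly when the arcs share a node. Correspondingly, the arcs are incompatible exactly when they share a node and have different colors.

Suppose they overlap in $[p,q]$. A morphism $S\to T$ is given by scalars $f_p,\dots,f_{q-1}$, and we put $f_{p-1}=f_q=0$. For $p\le k\le q$, commuting with $a_{k-1}$ and $a_{k-1}^*$ amounts to
\[f_{k-1}=f_k\ \text{ if }\alpha(k)=\beta(k)\ne0,\qquad f_k=0\ \text{ if }\alpha(k)>\beta(k),\qquad f_{k-1}=0\ \text{ if }\alpha(k)<\beta(k).\]
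Thus $\dim\Hom(S,T)$ counts the consecutive letters $x,y$ of the word with $x\le0\le y$. By symmetry, $\dim\Hom(T,S)$ counts those with $x\ge0\ge y$. Both vanish exactly for the words ${+}\cdots{+}$ and ${-}\cdots{-}$. By Lemma~\ref{lem:words}, this settles the case of equal colors.

Next, $\Hom(S,T)=0$ exactly when the word is in \eqref{eq:words} or is ${+}\cdots{+}\,{-}\cdots{-}$ with both signs present. For these five shapes, in order, $\dim\Hom(T,S)$ is $0,0,1,1,1$. The inner product of the classes of $S$ and $T$ is the number of letters $0$, namely $0,0,1,1,0$. By \eqref{eq:CB}, $\Ext^1(S,T)$ vanishes for the first four shapes and not for the fifth. This settles the case of different colors.
\end{proof}

\subsection{Permutations and completability}
Let $\Lambda$ be $\Pi_{A_n}$ or $RA_n$; both are $\tau$-tilting finite by Lemma~\ref{lem:bricks}. Whatever its color, an arc from $s$ to $t$ corresponds to an object of class $\eps_t-\eps_s$. For a permutation $w$, let $\X_w$ be the set of $n$ objects corresponding to the arcs of its diagram, and define a weight by
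\[\theta_w(\eps_t-\eps_s)=w^{-1}(t)-w^{-1}(s).\]
The next observation is proved in \cite{BH} by a planar argument.

\begin{lem}\label{lem:paths}
The arcs of a semibrick pair form disjoint directed paths. If there are $n$ arcs, they form a single path through all the nodes.
\end{lem}

\begin{proof}
No two arcs share a source or a target, by Theorem~\ref{B}(1). The classes along a directed cycle would sum to zero, but they all have positive length in the heart of Lemma~\ref{lem:heart}. This proves the first claim, and the second follows by counting.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(2)]
The weight $\theta_w$ vanishes on no root and equals $1$ on $\X_w$. Let $\gamma$ be an arc in the diagram of $w$. A proper nonzero submodule of $\sigma(\gamma)$ is a direct sum of modules of class $\eps_i-\eps_j$, where $i<j$ are not both endpoints of $\gamma$ and $\gamma(i)\ge0\ge\gamma(j)$. Then $\gamma(i)>\gamma(j)$, so $i$ precedes $j$ in $w$, and $\theta_w(\eps_i-\eps_j)<0$. For quotients, $\gamma(i)<\gamma(j)$ and the weight is positive. So $\theta_w$ is adapted to $\X_w$. As $|\X_w|=n$, Proposition~\ref{prop:test}(2) shows that $\X_w$ is a 2-term simple minded collection.

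Conversely, the arcs of any collection $\simp\Ht_\T$ form a path $w_1\to\cdots\to w_{n+1}$, by Lemma~\ref{lem:paths}. This collection has the same classes as $\X_w$, and hence the same length function. By \eqref{eq:recover}, it equals $\X_w$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
(1) Necessity is part of Theorem~\ref{thm:heart}. Suppose $|\X|=n$. By Lemma~\ref{lem:heart}, $\X$ lies in a heart, whose set of simple objects is some $\X_w$. The member of $\X$ given by an arc from $s$ to $t$ has length $w^{-1}(t)-w^{-1}(s)$ in this heart. Along the path of Lemma~\ref{lem:paths}, these $n$ positive integers telescope to a sum of at most $n$. So each is $1$, and $\X=\X_w$.

(2) Concatenate the paths of Lemma~\ref{lem:paths}, including the isolated nodes, into a permutation $w$. Each class in $\X$ is then a class in $\X_w$.
\end{proof}

\section{Pairwise completability in Dynkin type}\label{sec:preproj}

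\subsection{Two examples}
We define modules $S,T_1,T_2$ in types $A_4$ and $D_4$. For $i=1,2$ we give a weight $\theta_i$ which is adapted to $S\sqcup T_i[1]$ and vanishes on no root. Modules are displayed by their radical layers, and weights by their values on the simple modules $L_1,\dots,L_4$.

\begin{ex}\label{ex:A4}
In type $A_4$, take
\[S=\uni{2\\3\\4},\qquad T_1=L_4,\qquad T_2=\uni{3\\2\\1},\qquad\theta_1=(-4,3,-1,-1),\qquad\theta_2=(-4,2,1,-2).\]
Then $\theta_i(S)=1$ and $\theta_i(T_i)=-1$. The proper nonzero submodules $L_4$ and $\uni{3\\4}$ of $S$ have weights $-1,-2$ under $\theta_1$ and $-2,-1$ under $\theta_2$. The proper nonzero quotients $L_3$ and $\uni{3\\2}$ of $T_2$ have weights $1,3$ under $\theta_2$. The partial sums of the two vectors are $0,-4,-1,-2,-3$ and $0,-4,-2,-1,-3$. Neither list has a repetition, so neither weight vanishes on a root.
\end{ex}

\begin{ex}\label{ex:D4}
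In type $D_4$, with central vertex $1$, take
\[S=\uni{4\\1\\2\,3\\1},\qquad T_1=\uni{2\\1},\qquad T_2=\uni{3\\1},\qquad\theta_1=(-2,1,-1,5).\]
Explicitly, $S$ has basis vectors $x,y$ at vertex $1$ and $v_j$ at vertex $j$ for $j=2,3,4$. The arrows act on this basis by
\[v_4\mapsto x,\qquad x\mapsto v_2,\qquad x\mapsto v_3,\qquad v_2\mapsto y,\qquad v_3\mapsto-y,\]
and by zero otherwise, so the preprojective relations hold. The proper nonzero submodules of $S$ are
\[\langle y\rangle,\qquad T_1=\langle v_2,y\rangle,\qquad T_2=\langle v_3,y\rangle,\qquad T_1+T_2,\qquad\rad S.\]
Their weights are $-2,-1,-3,-2,-4$, while $\theta_1(S)=1$. The only proper nonzero quotient of $T_1$ is $L_2$, of weight $1$. A positive root is the simple root of a leaf, or $\underline{\dim}\,S$, or the central simple root plus the simple roots of a set of leaves. No subset of $\{1,-1,5\}$ sums to $2$, so $\theta_1$ vanishes on no root. Exchanging the vertices $2$ and $3$ gives $\theta_2$.
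\end{ex}

\subsection{Proof of Theorem~\ref{D}}
If $\Delta$ has at most three vertices, apply Lemma~\ref{lem:roots} and Theorem~\ref{A}. Otherwise $\Delta$ has a full subdiagram of type $A_4$ or $D_4$. Extend the modules of the corresponding example by zero, and put
\[\X=S\sqcup T_1[1]\sqcup T_2[1].\]
Extend $\theta_i$ by giving the remaining vertices a value so large that every positive root involving one of them has positive weight. Then $\theta_i$ is still adapted to $S\sqcup T_i[1]$, and it vanishes on no brick by Lemma~\ref{lem:roots}. By Proposition~\ref{prop:test}(2), each $S\sqcup T_i[1]$ is a completable semibrick pair. The simple top of each $T_i$ is not a composition factor of the other, so $\{T_1,T_2\}$ is a semibrick. Hence $\X$ is a pairwise completable semibrick pair.

In both examples, $L_3$ is a proper quotient of $T_2$, and $S$ has a proper submodule $N\supset T_1$ with $N/T_1=L_3$. Namely, $N=\uni{3\\4}$ in the first and $N=T_1+T_2$ in the second. A weight $\theta$ adapted to $\X$ would satisfy
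\[0>\theta(N)=\theta(T_1)+\theta(L_3)\ge-1+1=0.\]
By Proposition~\ref{prop:test}(1), $\X$ is not completable.\qed

\section{Discussion}\label{sec:discussion}

In \cite[Section~8]{BH} it is conjectured that, over a $\tau$-tilting finite algebra of rank $n$, every semibrick pair with $n$ members is a 2-term simple minded collection. Another form of the conjecture asks that $\D\sqcup\U[1]$ be completable whenever the smallest wide subcategory containing $\D\cup\U$ has $|\D|+|\U|$ simple objects. The first form holds for $n\le3$ by Proposition~\ref{prop:large}, for $\Pi_{A_n}$ by Corollary~\ref{C}, and for silting-discrete $\mathbb C$-algebras by \cite{HW}. Both forms fail in rank four.

\begin{ex}
Let $\Lambda$ be given by the arrows $1\to2\to4$ and $1\to3\to4$, with both paths of length two equal to zero. Its separated quiver is a union of Dynkin quivers of type $A$, so $\Lambda$ is representation-finite. Consider the semibricks
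\[\D=\left\{\uni{1\\2},\ \uni{1\\3}\right\},\qquad\U=\left\{\uni{2\\4},\ \uni{3\\4}\right\}.\]
We have $\Hom(\D,\U)=0$, because $L_1$ is not a composition factor of any module in $\U$. The syzygies of the modules in $\D$ are $L_3$ and $L_2$, while the modules in $\U$ have socle $L_4$. Hence $\Ext^1(\D,\U)=0$, and $\D\sqcup\U[1]$ is a semibrick pair with four members. Their classes are linearly dependent, since
\[\left[\uni{1\\2}\right]-\left[\uni{1\\3}\right]=\left[\uni{2\\4}\right]-\left[\uni{3\\4}\right].\]
By Theorem~\ref{thm:heart}, the pair is not completable. On the other hand, for $j=2,3$ a nonzero map $\uni{j\\4}\to\uni{1\\j}$ has kernel $L_4$, image $L_j$ and cokernel $L_1$. So the smallest wide subcategory containing $\D\cup\U$ is $\mods\Lambda$, which has four simple objects.
\end{ex}

We do not know whether a semibrick pair over a $\tau$-tilting finite algebra must be a 2-term simple minded collection when its classes form a basis of the Grothendieck group.

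\end{document}
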